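\documentclass[12pt,a4paper,reqno]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\capacity}{cap}

\begin{document}

\title{How to escape the exclusion process \\ without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Detectors move on $\ZZ$ as a stationary simple symmetric exclusion process of density $\rho<1$. A target that knows their whole future starts at the origin and may jump a distance at most $R$ at each integer time. Baldasso and Teixeira proved that, if $R$ is large, the target has a positive probability of never being detected. We give a short, self-contained proof of their theorem, which also shows that $R$ of order $\frac{1}{1-\rho}\log\frac{2}{1-\rho}$ is enough. A deterministic construction produces an escape route unless one of a small family of very sparse sets is entirely blocked. A capacity bound then excludes all these sets in a single union bound. No coupling, sprinkling or crossing event is needed.
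\end{abstract}

\section{Introduction}

In a detection problem, a target tries to keep away from a random cloud of moving points, called nodes. For Brownian nodes and a target that moves independently of them, the detection time is studied in \cite{psss}. If the target knows the future of the nodes, its survival becomes a question of oriented percolation in space-time. For independent nodes in dimension $d\geq2$, phase transitions for this question are proved in \cite{stauffer} and \cite{ss}.

We consider the one-dimensional model of Baldasso and Teixeira \cite{bt}. Initially, the sites of $\ZZ$ hold nodes independently with probability $\rho$. The edges carry independent Poisson clocks of rate $1/2$, and when a clock rings the two endpoints of its edge exchange their contents. This is the simple symmetric exclusion process. Empty sites are called \emph{holes}. We write $H_t$ for the set of holes at time $t$ and $q=1-\rho$ for their density.

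The target sees the whole evolution and chooses integers $y_0=0,y_1,y_2,\dots$ with $|y_{n+1}-y_n|\leq R$. It spends the time interval $[n,n+1)$ at $y_n$. We say that it \emph{can escape} if some such choice has $y_n\in H_t$ for all $n\geq 0$ and all $t\in[n,n+1)$.

We prove the main result of \cite{bt}, Theorem 1.1 there, with an explicit value of $R_0$.

\begin{teo}\label{teo:detection}
Let $\rho\in[0,1)$ and $R_0=2\lceil 10^4q^{-1}\log(2/q)\rceil$. For every $R\geq R_0$, the target can escape with probability at least $q/6$.
\end{teo}

\begin{remark}
The difficulty is the slow mixing of the nodes. A fixed interval stays full for a time $t$ with a probability that decays only like $e^{-c\sqrt t}$, so a direct Peierls argument fails.
\end{remark}

The proof in \cite{bt} is a renormalisation of crossing probabilities, with a different density at each scale. It rests on a sprinkled decoupling inequality, obtained by coupling two exclusion processes whose particles are repeatedly matched in pairs. We know of no other proof. Pimentel and Viveros \cite{pv} follow the same plan for Hammersley's process, and Gracar and Stauffer \cite{gs} give a general multiscale framework for independent walks.

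We keep a sequence of scales, but use it only to define a deterministic family of finite sets. The probability that one of these sets is blocked is then bounded directly, at the given density. We neither use nor reprove the decoupling inequality and the general percolation theorem of \cite{bt}, which have other applications. The next two subsections describe our two tools and their origins.

\subsection{Overview of the percolation criterion}

Suppose that some points of $\ZZ\times\NN_0$ are closed. A \emph{chunk} of level $0$ is a point, and a chunk of level $k+1$ consists of two chunks of level $k$ that are neither too close nor too far apart. There are only exponentially many chunks of a given cardinality near the origin. If none of them is entirely closed, we build an open path by bending the time axis around the closed chunks, the largest ones first. Hence percolation occurs as soon as each chunk $W$ is closed with probability at most $c^{|W|}$, for a small enough $c$. This is Theorem \ref{teo:percolation}.

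This way of sorting errors into levels is due to G\'acs \cite{gacs}; see \cite[Section 9.2]{drs} and \cite{taati} for streamlined accounts. Our chunks are those of Bravyi and Haah \cite{bh}, with a separation condition added. Giving up a little slope at each scale is also a known device, used for instance in \cite{gacs2}.

\subsection{Overview of the capacity bound}

Call $(x,n)\in\ZZ\times\NN_0$ \emph{safe} if $x\in H_n$ and neither of the two clocks next to $x$ rings during $(n,n+1]$. The site $x$ is then empty throughout $[n,n+1]$. Let $X$ be a simple symmetric random walk with jump rate one. For a finite set $S\subset\ZZ\times\NN_0$, define
\[
\capacity(S)=\sum_{x\in\ZZ}P_x\big[(X_n,n)\in S\text{ for some }n\in\NN_0\big].
\]

\begin{teo}\label{teo:capacity}
If $S\subset\ZZ\times\NN_0$ is finite and contains no pair $(x,n)$, $(x+1,n)$, then
\[
\PP[\textnormal{no point of $S$ is safe}]\leq\exp\Big\{-\frac{q}{2e}\capacity(S)\Big\}.
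\]
\end{teo}

The proof compares the holes with independent walks through a classical inequality of Liggett \cite[Chapter VIII, Proposition 1.7]{liggett}. We include the few lines that prove the case we need. Space-time forms of this comparison appear in \cite{arratia}, \cite{landim} and \cite{ghm}.

Chunks are so sparse that a walk rarely passes near two of their points, and so the relevant capacity is linear in their size. The idea of replacing decoupling by a capacity bound for the leaves of a sparse binary tree comes from R\'ath's work on random interlacements \cite{rath}. A space-time capacity is also used for detection by independent walks in \cite{mp}, there together with sprinkling. Our contribution is to combine these ideas into a short proof of Theorem \ref{teo:detection}.

\bigskip

\textbf{Notation.} We set $\NN_0=\{0,1,2,\dots\}$. Distances and diameters in space-time refer to $\dist((x,t),(y,s))=|x-y|+|t-s|$. The walk started at $x$ has law $P_x$ and expectation $E_x$, and we write $p_t(x,y)=P_x[X_t=y]$ and $Q_tf(x)=E_x[f(X_t)]$.

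\bigskip

\textbf{About constants.} The constants in the proofs are explicit, to make checking easy. They have not been optimised.

\bigskip

\textbf{Structure of the paper.} Section \ref{sec:percolation} contains the percolation criterion and Section \ref{sec:exclusion} the proof of Theorem \ref{teo:capacity}. Neither depends on the other. Section \ref{sec:detection} deduces Theorem \ref{teo:detection}, using a standard heat kernel bound recalled in the Appendix.

\section{A criterion for oriented percolation}\label{sec:percolation}

We first define chunks, and then state and prove the criterion. The exclusion process plays no role here. A \emph{path} is a sequence $(x_n,n)_{n\geq0}$ in $\ZZ\times\NN_0$ with $x_0=0$ and $|x_{n+1}-x_n|\leq1$ for all $n$.

\subsection{Scales and chunks}

Fix an integer $r\geq100$ and set, for $k\in\NN_0$,
\begin{equation}\label{eq:scales}
L_k=r^{k^2+3},\qquad\text{so that}\qquad L_{k+1}\geq100\cdot2^kL_k.
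\end{equation}
A \emph{$0$-chunk} is a one-point subset of $\ZZ\times\NN_0$. A \emph{$(k+1)$-chunk} is a set of diameter at most $L_{k+1}$ that is the union of two $k$-chunks at distance at least $L_k$ from each other.

A $k$-chunk $W$ has $2^k$ points. By induction on $k$, for each $z\in W$ we can write
\begin{equation}\label{eq:spread}
W\setminus\{z\}=W_0\cup\dots\cup W_{k-1},\qquad\text{with }|W_j|=2^j\text{ and }\dist(z,W_j)\geq L_j.
\end{equation}
A $k$-chunk is \emph{central} if it has a point within distance $L_{k+1}$ of the origin.

\subsection{The criterion and its proof}

\begin{teo}\label{teo:percolation}
Let $B$ be a random subset of $\ZZ\times\NN_0$ and let $0<\varepsilon\leq1/2$. Suppose that $\PP[W\subset B]\leq(\varepsilon r^{-30})^{|W|}$ for every chunk $W$. Then, with probability at least $1-2\varepsilon$, some path avoids $B$.
\end{teo}

This follows from two deterministic lemmas.

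\begin{lemma}\label{lemma:count}
There are at most $r^{30\cdot2^k}$ central $k$-chunks.
\end{lemma}

\begin{proof}
A ball of radius $L_k$ has at most $b_k=(rL_k)^2=r^{2k^2+8}$ points. Let $N_k$ be the largest number of $k$-chunks containing a given point. A $k$-chunk containing $z$ is the union of a $(k-1)$-chunk containing $z$ and one that meets the ball of radius $L_k$ around $z$. Thus $N_k\leq b_kN_{k-1}^2$. Since $N_0=1$, we get
\[
2^{-k}\log_rN_k\leq\sum_{j\geq1}2^{-j}(2j^2+8)=20.
\]
The number of central $k$-chunks is at most $b_{k+1}N_k$, and $b_{k+1}\leq r^{10\cdot2^k}$.
\end{proof}

\begin{lemma}\label{lemma:detour}
If $B\subset\ZZ\times\NN_0$ contains no central chunk, then some path avoids $B$.
\end{lemma}

\begin{proof}
Let $B_k$ be the union of all $k$-chunks contained in $B$. Then $B_0=B$, and by hypothesis no point of $B_k$ is within distance $L_{k+1}$ of the origin. Moreover,
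\begin{equation}\label{eq:merge}
z,w\in B_k\quad\text{and}\quad3L_k\leq\dist(z,w)\leq L_{k+1}-2L_k\qquad\text{imply}\qquad z,w\in B_{k+1},
\end{equation}
because a $k$-chunk containing $z$ and one containing $w$ then form a $(k+1)$-chunk.

By K\"onig's lemma, it is enough to avoid $B$ up to an arbitrary finite time $T$. Call a function $\gamma:\{0,\dots,T\}\to\RR$ \emph{$k$-admissible} if $\gamma(0)=0$, $\gamma$ is $2^{-k}$-Lipschitz, and
\[
|x-\gamma(t)|>L_k\qquad\text{for all }(x,t)\in B_k\text{ with }t\leq T.
\]
The zero function is $k$-admissible once $L_k\geq T$, since $B_k$ has no point within distance $2L_k$ of the origin. If $\gamma$ is $0$-admissible, then $x_n=\lfloor\gamma(n)\rfloor$ avoids $B$ up to time $T$. So it suffices to turn a $(k+1)$-admissible function $\gamma$ into a $k$-admissible one.

Call $(y,s)\in B_k$ an \emph{obstacle} if $s\leq T$ and $|y-\gamma(s)|\leq L_k$. Since $\gamma$ is $(k+1)$-admissible, no obstacle belongs to $B_{k+1}$. We pass to the right of all obstacles: with $\delta=2^{-k-1}$, set
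\[
\tilde\gamma=\gamma+\varphi,\qquad\varphi(t)=\max_{(y,s)\text{ obstacle}}\big(5L_k-\delta|t-s|\big)^+,
\]
where $\varphi=0$ if there is no obstacle. Both $\gamma$ and $\varphi$ are $\delta$-Lipschitz, so $\tilde\gamma$ is $2^{-k}$-Lipschitz. Also $\tilde\gamma(0)=0$, because an obstacle with $\delta s<5L_k$ would be a point of $B_k$ with $|y|+s\leq6L_k+10\cdot2^kL_k\leq L_{k+1}$.

Finally, suppose that $|x-\tilde\gamma(t)|\leq L_k$ for some $(x,t)\in B_k$ with $t\leq T$. We cannot have $\varphi(t)=0$, for then $(x,t)$ would be an obstacle and $\varphi(t)=5L_k$. Hence $\varphi(t)=5L_k-\delta|t-s|>0$ for some obstacle $(y,s)$. From
\[
x-y=\big(x-\tilde\gamma(t)\big)+\varphi(t)+\big(\gamma(t)-\gamma(s)\big)+\big(\gamma(s)-y\big)
\]
we obtain $|x-y-5L_k|\leq2L_k+2\delta|t-s|$. Using $2\delta\leq1$ for the lower bound and $\delta|t-s|<5L_k$ for the upper bound, we find
\[
3L_k\leq|x-y|+|t-s|\leq17L_k+10\cdot2^kL_k\leq L_{k+1}-2L_k.
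\]
By \eqref{eq:merge}, the obstacle $(y,s)$ belongs to $B_{k+1}$, a contradiction. Thus $\tilde\gamma$ is $k$-admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:percolation}]
By Lemma \ref{lemma:count}, the probability that $B$ contains a central chunk is at most $\sum_{k\geq0}\varepsilon^{2^k}\leq2\varepsilon$. Outside this event, Lemma \ref{lemma:detour} applies.
\end{proof}

\section{A capacity bound for the exclusion process}\label{sec:exclusion}

We derive Theorem \ref{teo:capacity} from the following case of Liggett's inequality, and then prove the inequality. For a deterministic set $A\subset\ZZ$, let $A_t$ be its image under the exchanges performed up to time $t$.

\begin{lemma}[Liggett]\label{lemma:liggett}
For all $A\subset\ZZ$ and $f:\ZZ\to[0,1]$,
\[
\EE\Big[\prod_{x\in A_1}f(x)\Big]\leq\prod_{x\in A}Q_1f(x).
\]
\end{lemma}

\subsection{The capacity bound}

\begin{proof}[Proof of Theorem \ref{teo:capacity}]
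Let $\FF_n$ be generated by $H_0$ and the clocks up to time $n$. Set
\[
\theta=1-e^{-1},\qquad V_n=|\{x\in H_n:(x,n)\in S\}|,\qquad V=\sum_{n\geq0}V_n.
\]
Let $D_n\in\FF_{n+1}$ be the event that no point of $S$ with time coordinate $n$ is safe. We must bound the probability of $D=\bigcap_nD_n$.

By the hypothesis on $S$, the holes counted by $V_n$ have disjoint pairs of adjacent clocks. Each pair rings during $(n,n+1]$ with probability $\theta$, so $\PP[D_n\mid\FF_n]=\theta^{V_n}$. Conditioning successively, from the last time in $S$ down to time zero, gives $\EE[\mathbf{1}_D\theta^{-V}]=1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\PP[D]^2\leq\EE\big[\mathbf{1}_D\theta^{-V}\big]\,\EE\big[\theta^V\big]=\EE\big[\theta^V\big].
\end{equation}

The corresponding quantity for a single walk is
\[
f_n(x)=E_x\Big[\theta^{\sum_{m\geq0}\mathbf{1}_S(X_m,n+m)}\Big],\qquad\text{which satisfies}\qquad f_n(x)=\theta^{\mathbf{1}_S(x,n)}Q_1f_{n+1}(x).
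\]
We claim that, for all $n\geq0$,
\begin{equation}\label{eq:product}
\EE\big[\theta^{V_n+V_{n+1}+\cdots}\,\big|\,\FF_n\big]\leq\prod_{x\in H_n}f_n(x).
\end{equation}
For large $n$ both sides equal one. If \eqref{eq:product} holds for $n+1$, then by the Markov property and Lemma \ref{lemma:liggett} its left side for $n$ is at most
\[
\theta^{V_n}\,\EE\Big[\prod_{x\in H_{n+1}}f_{n+1}(x)\,\Big|\,\FF_n\Big]\leq\theta^{V_n}\prod_{x\in H_n}Q_1f_{n+1}(x)=\prod_{x\in H_n}f_n(x).
\]
This proves the claim. Sites belong to $H_0$ independently with probability $q$, so the case $n=0$ gives
\[
\EE\big[\theta^V\big]\leq\prod_{x\in\ZZ}\big(1-q(1-f_0(x))\big)\leq\exp\Big\{-q\sum_{x\in\ZZ}(1-f_0(x))\Big\}.
\]
Since $1-f_0(x)\geq(1-\theta)P_x[(X_n,n)\in S\text{ for some }n]$, the last sum is at least $\capacity(S)/e$. The theorem now follows from \eqref{eq:cs}.
\end{proof}

\subsection{Liggett's inequality}

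\begin{proof}[Proof of Lemma \ref{lemma:liggett}]
Suppose first that $A$ is finite. Then $(A_t)$ is a Markov chain with bounded rates, in which each point jumps at rate $1/2$ to each neighbour outside the set. Let $u_t=Q_{1-t}f$, so that $\partial_tu_t(x)=-\frac12\sum_{y=x\pm1}(u_t(y)-u_t(x))$. When we differentiate $g(t)=\EE[\prod_{x\in A_t}u_t(x)]$, the terms of $\partial_tu_t(x)$ with $y\notin A_t$ cancel against the jumps of the chain. The remaining terms come in pairs, one pair for each edge inside $A_t$, and add up to
\[
g'(t)=-\frac12\,\EE\Bigg[\sum_{x:\,\{x,x+1\}\subset A_t}\big(u_t(x+1)-u_t(x)\big)^2\prod_{z\in A_t\setminus\{x,x+1\}}u_t(z)\Bigg]\leq0.
\]
Hence $g(1)\leq g(0)$, which is the assertion.

If $A$ is infinite, replacing it by a finite subset can only increase the left side of the assertion, because $f\leq1$. Apply the finite case and let the subset increase to $A$.
\end{proof}

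\section{Detection}\label{sec:detection}

We now put the two tools together.

\begin{proof}[Proof of Theorem \ref{teo:detection}]
Take $r=R_0/2$ in \eqref{eq:scales}. To each $z=(x,n)\in\ZZ\times\NN_0$ attach the set
\[
I(z)=\{(x+2i,n):i=0,1,\dots,r-1\},
\]
and let $B$ be the set of those $z$ for which $I(z)$ has no safe point.

Fix a chunk $W$ and let $S=\bigcup_{z\in W}I(z)$. If $\dist(z,w)\geq L_j$, then
\begin{equation}\label{eq:far}
\dist(I(z),I(w))\geq L_j-2r\geq L_j/2.
\end{equation}
Distinct points of $W$ are at distance at least $L_0$. Hence $|S|=r|W|$, and $S$ satisfies the hypothesis of Theorem \ref{teo:capacity}.

To bound its capacity, decompose according to the last visit of the walk to $S$. Since $\sum_{v\in\ZZ}p_n(v,x)=1$, this gives
\[
\capacity(S)=\sum_{(x,n)\in S}P_x\big[(X_m,n+m)\notin S\text{ for all integers }m\geq1\big].
\]
For $(x,n)\in S$, by \eqref{eq:spread}, \eqref{eq:far} and Lemma \ref{lemma:heat}, the probability of a later visit is at most
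\[
\sum_{(y,s)\in S,\ s>n}p_{s-n}(x,y)\leq\sum_{j\geq0}r2^j\frac{2}{\sqrt{L_j}}=\frac{2}{\sqrt r}\sum_{j\geq0}2^jr^{-j^2/2}\leq\frac15\sum_{j\geq0}5^{-j}=\frac14.
\]
Here we used $r\geq100$, and that the set $I(z)$ containing $(x,n)$ has no point at a later time. Therefore $\capacity(S)\geq\frac34r|W|$, and Theorem \ref{teo:capacity} yields
\[
\PP[W\subset B]\leq e^{-qr|W|/8}.
\]

This is the hypothesis of Theorem \ref{teo:percolation} with $\varepsilon=r^{30}e^{-qr/8}$. Writing $a=qr$, we have $a\geq10^4\log(2/q)\geq6000$, so that
\[
\varepsilon=q\cdot\big(a^{30}e^{-a/16}\big)\cdot\big(q^{-31}e^{-a/16}\big)\leq q\cdot\tfrac1{10}\cdot1.
\]
Thus some path $(x_n,n)_{n\geq0}$ avoids $B$ with probability at least $1-q/5$. The point $(0,0)$ is safe with probability $q/e$. Both events hold with probability at least $q/e-q/5\geq q/6$.

When they do, set $y_0=0$ and, for each $n\geq1$, choose a safe point $(y_n,n)\in I(x_n,n)$. Then $0\leq y_n-x_n\leq2r-2$ for all $n\geq0$, so $|y_{n+1}-y_n|\leq2r-1\leq R$. Each site $y_n$ is empty throughout $[n,n+1]$, and the target escapes.
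\end{proof}

\appendix

\section{A heat kernel bound}

\begin{lemma}\label{lemma:heat}
For $t\geq1$ and $x,y\in\ZZ$, we have $p_t(x,y)\leq\sqrt{2/(|x-y|+t)}$.
\end{lemma}

\begin{proof}
Let $h=|x-y|$. It suffices to show that $p_t(x,y)\leq\max\{h,t\}^{-1/2}$. Fourier inversion and the bound $1-\cos u\geq2u^2/\pi^2$ on $[-\pi,\pi]$ give
\[
p_t(x,y)\leq\frac1{2\pi}\int_{-\pi}^{\pi}e^{-t(1-\cos u)}\,du\leq\sqrt{\frac{\pi}{8t}}\leq t^{-1/2}.
\]
If $h\geq t$, Chebyshev's inequality gives $p_t(x,y)\leq t/h^2\leq h^{-1/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arratia}
R.~Arratia.
\newblock Symmetric exclusion processes: a comparison inequality and a large deviation result.
\newblock {\em Ann. Probab.}, 13(1):53--61, 1985.

\bibitem{bt}
R.~Baldasso and A.~Teixeira.
\newblock How can a clairvoyant particle escape the exclusion process?
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 54(4):2177--2202, 2018. arXiv:1605.07575.

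\bibitem{bh}
S.~Bravyi and J.~Haah.
\newblock Analytic and numerical demonstration of quantum self-correction in the 3D Cubic Code.
\newblock arXiv:1112.3252, 2011.

\bibitem{drs}
B.~Durand, A.~Romashchenko and A.~Shen.
\newblock Fixed-point tile sets and their applications.
\newblock {\em J. Comput. System Sci.}, 78(3):731--764, 2012. arXiv:0910.2415.

\bibitem{gacs}
P.~G\'acs.
\newblock Reliable computation with cellular automata.
\newblock {\em J. Comput. System Sci.}, 32(1):15--78, 1986.

\bibitem{gacs2}
P.~G\'acs.
\newblock Clairvoyant scheduling of random walks.
\newblock {\em Random Structures Algorithms}, 39(4):413--485, 2011.

\bibitem{ghm}
J.~G\"artner, F.~den Hollander and G.~Maillard.
\newblock Intermittency on catalysts: symmetric exclusion.
\newblock {\em Electron. J. Probab.}, 12:516--573, 2007. arXiv:math/0605657.

\bibitem{gs}
P.~Gracar and A.~Stauffer.
\newblock Multi-scale Lipschitz percolation of increasing events for Poisson random walks.
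\newblock {\em Ann. Appl. Probab.}, 29(1):376--433, 2019. arXiv:1702.08748.

\bibitem{landim}
C.~Landim.
\newblock Occupation time large deviations for the symmetric simple exclusion process.
\newblock {\em Ann. Probab.}, 20(1):206--231, 1992.

\bibitem{liggett}
T.~M. Liggett.
\newblock {\em Interacting Particle Systems}.
\newblock Springer, 1985.

\bibitem{mp}
C.~Mart\'inez and G.~Panizo.
\newblock Particle detection among random walks as a non-reversible random interlacements process.
\newblock arXiv:2507.14816, 2025.

\bibitem{psss}
Y.~Peres, A.~Sinclair, P.~Sousi and A.~Stauffer.
\newblock Mobile geometric graphs: detection, coverage and percolation.
\newblock In {\em Proceedings of the 22nd ACM-SIAM Symposium on Discrete Algorithms}, pages 412--428, 2011.

\bibitem{pv}
L.~P.~R. Pimentel and R.~Viveros.
\newblock Sprinkled decoupling for Hammersley's process.
\newblock arXiv:2506.19008, 2025.

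\bibitem{rath}
B.~R\'ath.
\newblock A short proof of the phase transition for the vacant set of random interlacements.
\newblock {\em Electron. Commun. Probab.}, 20, 2015. arXiv:1407.8460.

\bibitem{ss}
V.~Sidoravicius and A.~Stauffer.
\newblock Phase transition for finite-speed detection among moving particles.
\newblock {\em Stochastic Process. Appl.}, 125(1):362--370, 2015.

\bibitem{stauffer}
A.~Stauffer.
\newblock Space-time percolation and detection by mobile nodes.
\newblock {\em Ann. Appl. Probab.}, 25(5):2416--2461, 2015.

\bibitem{taati}
S.~Taati.
\newblock Restricted density classification in one dimension.
\newblock arXiv:1502.06471, 2015.

\end{thebibliography}

\end{document}
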